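\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathbf J}
\newcommand{\bu}{\mathbf u}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Large-amplitude supersonic flows of BZT fluids]{Global steady supersonic flows of Bethe-Zel'dovich-Thompson fluids in 2D ducts with large measurable inflow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bethe-Zel'dovich-Thompson fluid; supersonic duct flow; invariant region; compensated compactness; turning point}

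\begin{abstract}
This paper concerns steady supersonic potential flow in a 2D semi-infinite duct with curved walls. The equation of state is real analytic and need not be convex. We find explicit bounded invariant regions, and we prove that a global entropy solution exists for every measurable inflow with values in such a region, under an integral bound on the turning and the change of width of the duct. The total variation and the types of the incoming waves are unrestricted, and cavitation is allowed. For van der Waals gases, including those of Bethe-Zel'dovich-Thompson type, the density and the transverse velocity at the inlet may be arbitrarily large within the physical range if the stream is fast enough. The result also applies to polytropic gases with $1<\gamma<3$. Genuine nonlinearity is replaced in the proof by a new mechanism: persistent oscillations are incompatible with the Stokes phenomenon of Chaplygin's equation at the sonic density. In a straight channel the solutions relax to a uniform stream.
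\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A supersonic stream in a duct carries oblique waves, which cross each other and reflect from the walls without end. A basic question of gasdynamics is whether a steady flow exists in the whole duct when these waves are strong. For a polytropic gas the answer is known if all waves are expansive, since the flow can then be built along characteristics \cite{CF,CQ,WX}. Once strong compression waves are present, shocks form and interact, and that construction stops.

The question is harder for dense gases. Let $\rho$ be the density, $p(\rho)$ the pressure, $c=\sqrt{p'(\rho)}$ the sound speed, and
$$
\G=1+\frac{\rho}{c}\frac{\mathrm dc}{\mathrm d\rho}
$$
the fundamental derivative \cite{Th}. A Bethe-Zel'dovich-Thompson (BZT) fluid has $\G<0$ on some range of densities. In such a fluid expansions steepen as well, and shocks may be attached to fans \cite{VKG}.

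We work with the steady potential flow equations
\begin{equation}\label{E}
\Div(\rho\bu)=0,\qquad \curl\bu=0,\qquad \tfrac12q^2+h(\rho)=\mathcal B,
\end{equation}
where $\bu$ is the velocity, $q=|\bu|$, $h(\rho)=\int_0^\rho c^2\dd\rho/\rho$, and $\mathcal B>0$ is a constant. Throughout the paper we assume the following.
\begin{description}
\item[(A1)] $p$ is real analytic and $p'>0$ on an interval $(0,\bar\rho)$, where $\bar\rho\le+\infty$.
\item[(A2)] $1<\liminf_{\rho\to0}\G\le\limsup_{\rho\to0}\G<2$.
\item[(A3)] The function $q^2-c^2=2\mathcal B-2h-c^2$ has a zero in $(0,\bar\rho)$, and its first zero $\rho_s$ is simple. (Simplicity means $\G(\rho_s)\ne0$.)
\end{description}
By (A2), $c=O(\rho^\delta)$ near the vacuum for some $\delta>0$. The flow is supersonic for $0\le\rho<\rho_s$, and $\G$ may change sign any number of times on this interval.

We describe the duct as the image of the half-strip $\mathcal S=\{t\ge0,\ 0\le y\le1\}$ under a conformal map $f$, and we assume that $\omega=\ln|f'|\in C^2(\mathcal S)$. The inlet is $t=0$ and the walls are $y=0,1$. The derivative $\omega_y$ measures the turning of the lines $y=\mathrm{const}$, and $\omega_t$ measures their spreading. A straight channel has constant $\omega$. A straight divergent duct with opening angle $\theta_0$ has $\omega=\theta_0t+\mathrm{const}$. We prescribe the state at the inlet and the slip condition on the walls.

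Our starting point is the work of Lai \cite{Lai}, who considered a uniform stream of a BZT fluid entering a straight divergent duct. He classified the thirteen possible interactions of the two corner waves and constructed a global piecewise smooth flow for each of them, in several cases under a smallness condition. See \cite{Lai2,LS} for later work on sonic shocks and on self-similar flows. These constructions follow each wave individually, and they do not reach general inflows.

For convex gases there are two approaches to more general data. Kuang, Xiang and Zhang \cite{KXZ} used the Glimm scheme for flow past a wedge. They allow large variation when $\gamma-1$ and the inverse Mach number are small. Morawetz \cite{Mo} introduced compensated compactness for \eqref{E}. Her program was developed by Chen, Slemrod and Wang \cite{CSW}, and by Chen, Giron and Schulz \cite{CGS}, who obtained supersonic flows with cavitation past an obstacle for $\gamma=3$, with the wall condition in the form of an inequality. These works use genuine nonlinearity. For the equations of elasticity, DiPerna \cite{Di} allowed one inflection point; see also \cite{Se,Gr,CLL}. A BZT fluid has at least two, and nonconvex systems can carry undamped oscillations \cite{GR}.

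Our aim is an existence theory for arbitrary patterns of waves. Let $\sigma$ be the angle from the lines $y=\mathrm{const}$ to the velocity, let $A=\arcsin(c/q)$ be the Mach angle, and let $K$ be the Prandtl--Meyer angle measured from the vacuum. Let $K_*$ be a local maximum point of $\rho\cot A$. We show that the sets
$$
|\sigma|+|K-K_*|\le R
$$
are invariant regions, whatever the sign of $\G$, as long as they are admissible in the sense of Definition \ref{adm}. The main results are the following.
\begin{itemize}
\item Every measurable inflow with values in such a region gives a global entropy solution, under an explicit integral condition on $\omega$ (Theorem \ref{main}).
\item For a polytropic gas with $1<\gamma<3$, the regions are admissible until they touch the sonic state (Theorem \ref{poly}).
\item For a van der Waals gas, convex or not, they contain any given bounded range of admissible densities and transverse velocities once $\mathcal B$ is large. All straight channels and straight divergent ducts are then covered (Theorem \ref{vdw}).
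\item Entropy solutions are strongly compact, and in a straight channel they converge downstream to a uniform flow (Theorem \ref{decay}).
\end{itemize}
The invariant regions are analogous to those of DiPerna for elasticity \cite{Di}. The point is that, for potential flow, they are governed by the sign of $\G-2\cos^2A$ rather than by that of $\G$. The main new step is Proposition \ref{turn}, which excludes oscillations without any sign condition on $\G$. It continues the support of a hypothetical oscillation analytically around the sonic density, although the flow itself never becomes sonic.

In Section 2 we describe the characteristics and the entropies of \eqref{E}. In Section 3 we construct viscous flows and prove the invariance. In Section 4 we reduce the Young measures. In Section 5 we state and prove the main theorems. In Section 6 we return to the problem of \cite{Lai} and list what is not proved here.

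\section{Structure of the potential flow system}

\subsection{Characteristics and Riemann invariants}
Let $(u,v)=q(\cos\sigma,\sin\sigma)$ be the components of $\bu$ along the coordinate lines, and set
$$
m=\rho u,\qquad U=(m,v),\qquad F=(\rho v,-u).
$$
In the coordinates $(t,y)$, system \eqref{E} reads $(e^\omega U)_t+(e^\omega F)_y=0$, that is,
\begin{equation}\label{sys}
U_t+F_y=S:=-\omega_tU-\omega_yF.
\end{equation}
From now on $\bu=(u,v)$ and $\bu^\perp=(-v,u)$, and $\Div$ and $\curl$ are the Euclidean operators in $(t,y)$. We put
$$
K=\int_0^\rho\frac{\sin A\cos A}{\rho}\dd\rho,\qquad K_s=K(\rho_s),\qquad Z=\rho\cot A,\qquad\Gamma=\rho\tan A.
$$
We use $(\sigma,K)$ as state variables. A prime on a function of the state denotes $\mathrm d/\mathrm dK$. The Bernoulli law gives
\begin{equation}\label{der}
q'=-q\tan A,\qquad\rho'=Z+\Gamma,\qquad A'=\frac{\G}{\cos^2A}-1,\qquad
\frac{Z'}Z=\frac{2\cos^2A-\G}{\sin A\cos^3A}.
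\end{equation}
At the vacuum $K=A=0$. By (A2), $Z'>0$ for small $K>0$.

The characteristic angles and the Riemann invariants are
$$
\alpha=\sigma+A,\qquad\beta=\sigma-A,\qquad w=\sigma+K,\qquad z=\sigma-K.
$$
With $d_+=q\cos\alpha/(2\cos A)$ and $d_-=q\cos\beta/(2\cos A)$, differentiation yields
\begin{equation}\label{eig}
U_w=d_+(Z,1),\qquad U_z=d_-(-Z,1),\qquad F_w=\tan\alpha\,U_w,\qquad F_z=\tan\beta\,U_z,
\end{equation}
and
\begin{equation}\label{UF}
U=\tan\alpha\,U_w+\tan\beta\,U_z,\qquad F=-U_w-U_z.
\end{equation}

\subsection{Admissible squares}
For $K_*\in(0,K_s)$ and $R\ge0$ let
$$
\D_R=\{(\sigma,K):K\ge0,\ |\sigma|+|K-K_*|\le R\}.
$$
In the $(w,z)$-plane this is the square $|w-K_*|\le R$, $|z+K_*|\le R$, cut by the vacuum line $w=z$ if $R>K_*$.

\begin{defn}\label{adm}
The square $\D_R$, $R>0$, is \emph{admissible} if
\begin{description}
\item[(H1)] $K_1:=K_*+R<K_s$, and $|\sigma|+A<\pi/2$ on $\D_R$;
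\item[(H2)] on $\D_R\cap\{K>0\}$ we have $Z'\ge0$ for $K\le K_*$ and $Z'\le0$ for $K\ge K_*$.
\end{description}
\end{defn}

Condition (H1) says that the flow is supersonic in the direction of the duct. By \eqref{der}, (H2) is a condition on the sign of $2\cos^2A-\G$. In Sections 2--4 we fix an admissible square $\D_R$. On it, $d_\pm$ are bounded above and below by positive constants.

\begin{lem}\label{geom}
The map $(\sigma,K)\mapsto U$ is a homeomorphism of $\D_R$ onto a convex set, and a local diffeomorphism for $K>0$. As functions of $U$, the Riemann invariants satisfy
\begin{equation}\label{qc}
D^2w(U_z,U_z)=-\frac{d_-}{4d_+}\frac{Z'}Z,\qquad D^2z(U_w,U_w)=\frac{d_+}{4d_-}\frac{Z'}Z.
\end{equation}
\end{lem}
\begin{proof}
Join two distinct points of $\D_R$ by a segment. If $w$ and $z$ change in opposite directions along it, then $m$ is strictly monotone, by \eqref{eig}. Otherwise $v$ is strictly monotone. So the map is injective. It is regular for $K>0$ by \eqref{eig}.

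On the edge $w=K_*+R$ we have $\mathrm dm/\mathrm dv=-Z$, and $K$ decreases to $K_*$ as $v$ increases. On the edge $z=R-K_*$ we have $\mathrm dm/\mathrm dv=Z$, and $K$ increases to $K_*$. The other two edges are their mirror images in $v=0$, and $m=0$ on the vacuum edge. By (H2), the image lies between the graph of a convex function of $v$ below and that of a concave function above. Hence it is convex.

Finally, $\nabla w=(1,Z)/(2Zd_+)$, and $U_{zz}=d_-(Z'/2,0)$ modulo $U_z$. Since $D^2w(U_z,U_z)=-\nabla w\cdot U_{zz}$, the first formula follows. The second follows in the same way from $\nabla z=(-1,Z)/(2Zd_-)$.
\end{proof}

\subsection{Entropies}
We use the representation of Loewner and Morawetz \cite{Mo}. A \emph{generator} is a smooth solution $(H,Q)$, for $K>0$, of
\begin{equation}\label{gen}
Q_\sigma=\Gamma H_K,\qquad Q_K=\Gamma H_\sigma.
\end{equation}
Its \emph{entropy} is the vector $\J=(\eta,\zeta)=H\rho\bu+Q\bu^\perp$. Set
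\begin{equation}\label{ab}
a=H+Q_\sigma/\rho,\qquad b=\rho H_\sigma-Q.
\end{equation}
Let $\partial_\parallel$ and $\partial_\perp$ denote derivatives along $\bu/q$ and $\bu^\perp/q$. For any smooth field of states with $K>0$,
$$
\Div(\rho\bu)=\rho q(\cot A\,\partial_\parallel K+\partial_\perp\sigma),\qquad
\curl\bu=q(\partial_\parallel\sigma+\tan A\,\partial_\perp K).
$$
Together with \eqref{gen} this gives $\Div\J=a\Div(\rho\bu)+b\curl\bu$. Hence
$$
\nabla_U\eta=(a,b),\qquad\nabla_U\zeta=(a,b)DF.
$$
From \eqref{gen}, $\rho'=Z+\Gamma$ and $Z\Gamma=\rho^2$ we get
\begin{equation}\label{absys}
b_\sigma=Za_K,\qquad b_K=Za_\sigma.
\end{equation}
Thus $b_w=Za_w$ and $b_z=-Za_z$, and \eqref{eig} yields
\begin{equation}\label{hess}
D^2\eta(\mathrm dU,\mathrm dU)=\mathrm da\,\mathrm dm+\mathrm db\,\mathrm dv=2d_+b_w\,\mathrm dw^2+2d_-b_z\,\mathrm dz^2.
\end{equation}

We call $\J$ \emph{regular} if $Za$, $b_w$ and $b_z$ are bounded on $\D_R\cap\{K>0\}$. We call it \emph{convex} if $b_w,b_z\ge0$ there. For a regular entropy, $b$ is Lipschitz in $(w,z)$. So is $\J$, because
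$$
\J_w=d_+(b+Za)(1,\tan\alpha),\qquad\J_z=d_-(b-Za)(1,\tan\beta).
$$
Moreover $\rho a=Za\tan A\to0$ as $K\to0$. Therefore $\J$, $\nabla\eta\cdot U$ and $\nabla\eta\cdot F$ extend continuously to the vacuum.

The generators $(1,0)$ and $(0,-1)$ give the two equations \eqref{sys}. The generator $Q=-\sigma$, $H=-\int\mathrm dK/\Gamma$ gives an entropy $\J_0$ which goes back to \cite{OHW,Mo}. For it, $b=\sigma$ and $a'=1/Z$. Since $Z$ increases near $K=0$, the product $Za$ is bounded. So $\J_0$ is regular, and
\begin{equation}\label{J0}
D^2\eta_0(\mathrm dU,\mathrm dU)=d_+\mathrm dw^2+d_-\mathrm dz^2.
\end{equation}

We extend functions on $\mathcal S$ to $y\in\mathbb R$ with period $2$, taking $K$ and $\omega$ even in $y$ and $\sigma$ odd in $y$.

\begin{defn}\label{sol}
A measurable map $(\sigma,K):\mathcal S\to\D_R$ is an \emph{entropy solution} with inflow $U_0$ if its extension satisfies
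\begin{equation}\label{ent}
\int_0^\infty\!\!\int_{\mathbb R}\big(\eta\varphi_t+\zeta\varphi_y+(\nabla\eta\cdot S)\varphi\big)\dd y\dd t+\int_{\mathbb R}\eta(U_0)\varphi(0,y)\dd y\ge0
\end{equation}
for every convex regular entropy and every $0\le\varphi\in C_c^\infty(\mathbb R^2)$.
\end{defn}

The generators $\pm(1,0)$ and $\pm(0,1)$ show that \eqref{sys} holds weakly, with the given inflow. Even test functions give
$$
\iint_{\mathcal S}e^\omega(\rho u\varphi_t+\rho v\varphi_y)\dd y\dd t+\int_0^1(e^\omega m_0\varphi)(0,y)\dd y=0
$$
for all $\varphi\in C^1_c(\mathcal S)$, including those that do not vanish on the walls. This is the weak form of the slip condition.

\subsection{Exponential entropies}
For $k\in\mathbb R$, the pair $(H,Q)=e^{k\sigma}(\phi,\psi)$ is a generator if and only if $(\phi,\psi)$ solves Chaplygin's system
\begin{equation}\label{chap}
\frac{\mathrm d\phi}{\mathrm d\rho}=k\,\frac{q^2-c^2}{\rho^2q^2}\,\psi,\qquad\frac{\mathrm d\psi}{\mathrm d\rho}=k\,\frac{c^2}{q^2}\,\phi.
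\end{equation}
The next lemma provides entropies of Lax type \cite{Lax} whose asymptotics are uniform up to the vacuum.

\begin{lem}\label{lax}
For each $\Psi\in\{w,-w,z,-z\}$ and all large integers $n$ there is a regular entropy $\J_n^\Psi=\eta_n^\Psi(1,\lambda_n^\Psi)$ with $\eta_n^\Psi>0$ such that, uniformly on $\D_R$,
$$
\frac1n\ln\eta_n^\Psi\to\Psi,\qquad
\lambda_n^\Psi\to\lambda^\Psi:=\begin{cases}\tan\alpha,&\Psi=\pm w,\\ \tan\beta,&\Psi=\pm z.\end{cases}
$$
The generator of $\J_n^w$ is defined on $\mathbb R\times(0,K_1]$. On each compact subset of this set, both of its components are positive for large $n$ and equal $e^{nw+o(n)}$.
\end{lem}
\begin{proof}
For exponential generators, \eqref{ab} reads $\rho a=\rho H+kQ$, $b=k\rho H-Q$. This is invertible. So it identifies the two-dimensional space of exponential generators with that of solutions of \eqref{absys} proportional to $e^{k\sigma}$. Such solutions are given by
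$$
b=\exp\Big(k\sigma+k\int_0^Kr\dd K\Big),\qquad Za=rb,
$$
whenever $r(K)$ is a bounded solution on $(0,K_1]$ of
\begin{equation}\label{ric}
r'=k(1-r^2)+\frac{Z'}Zr.
\end{equation}
The entropy is then regular, since $b_\sigma=kb$ and $b_K=krb$. After multiplication by $(1+k^2)/k$, its generator is
\begin{equation}\label{HQ}
\rho H=b\Big(1+\frac{r\tan A}k\Big),\qquad Q=b\Big(r\tan A-\frac1k\Big).
\end{equation}

Take $k=n$. Choose $\delta_n\downarrow0$ so slowly that $|Z'/Z|\le n$ on $[\delta_n,K_1]$. For large $n$ we also have $Z'\ge0$ on $(0,\delta_n]$. Let $r_n^+$ and $r_n^-$ solve \eqref{ric} with $r_n^+(\delta_n)=0$ and $r_n^-(K_1)=-1$. The sign of the right side of \eqref{ric} at $r=0,-1,\pm2$ shows that
$$
0\le r_n^+\le2\ \text{ on }[\delta_n,K_1],\qquad-1\le r_n^+\le0\ \text{ on }(0,\delta_n],\qquad-2\le r_n^-\le0\ \text{ on }(0,K_1].
$$
On any interval $[\delta,K_1]$, for large $n$,
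$$
(r_n^+-1)'=-n(1+r_n^+)(r_n^+-1)+O(1),\qquad(r_n^-+1)'=n(1-r_n^-)(r_n^-+1)+O(1).
$$
Integrating the first equation forward and the second backward gives $r_n^\pm\to\pm1$ locally uniformly on $(0,K_1]$. Since $|r_n^\pm|\le2$ and $A\to0$ at the vacuum, we get $r_n^\pm\tan A\to\pm\tan A$ and $\int_0^Kr_n^\pm\to\pm K$, uniformly on $(0,K_1]$.

Equation \eqref{ric} is invariant under $(k,r)\mapsto(-k,-r)$. For $\Psi=w,z,-z,-w$ we take, respectively,
$$
(k,r)=(n,r_n^+),\quad(n,r_n^-),\quad(-n,-r_n^+),\quad(-n,-r_n^-).
$$
Then $n^{-1}\ln b\to\Psi$. By \eqref{HQ},
$$
\J=b\big(\bu\pm\tan A\,\bu^\perp+o(1)\big)=\frac{qb}{\cos A}\big((\cos(\sigma\pm A),\sin(\sigma\pm A))+o(1)\big),
$$
with the upper sign for $\Psi=\pm w$ and the lower sign for $\Psi=\pm z$. The claims follow from (H1) and \eqref{HQ}.
\end{proof}

Let $\mathcal E$ be the countable family consisting of $\rho\bu$ and all the $\J_n^\Psi$. It is invariant under the reflection $(\sigma,\zeta)\mapsto(-\sigma,-\zeta)$, which exchanges $w$ and $-z$.

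\section{Viscous flows in the duct}

\subsection{Invariant regions}
Let the inflow $(\sigma_0,K_0)$ be measurable with values in $\D_{R_0}$. Put
$$
\Lambda=\max_{\D_R}\tan(|\sigma|+A),\qquad
\omega^\sharp=\begin{cases}\max\{-\omega_t,0\},&R_0\ge K_*,\\|\omega_t|,&R_0<K_*,\end{cases}
$$
and
$$
R(t)=R_0+\int_0^t\Big(\max_y|\omega_y|+\Lambda\max_y\omega^\sharp\Big)\dd t.
$$
We assume that
\begin{equation}\label{cond}
\lim_{t\to\infty}R(t)<R.
\end{equation}
For $0<\eps<1$ let $j_\eps(y)$ be an even nonnegative mollifier, and let $\omega^\eps=\omega*j_\eps$. Consider
\begin{equation}\label{visc}
U_t+F_y=-\omega_t^\eps U-\omega_y^\eps F+\eps U_{yy},\qquad
(\sigma,K)|_{t=0}=(1-\eps)(\sigma_0,K_0)*j_\eps+\eps(0,K_*).
\end{equation}
These data are smooth and periodic, lie in $\D_{R_0}$, and have $K>0$.

\begin{lem}\label{inv}
Problem \eqref{visc} has a global classical periodic solution $U^\eps$, with $K$ even and $\sigma$ odd in $y$. It satisfies $K>0$ and $(\sigma,K)(t,y)\in\D_{R(t)}$.
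\end{lem}
\begin{proof}
The system is semilinear and parabolic. A unique classical solution exists as long as it stays in a compact subset of the interior of $\D_R$. The symmetry follows from uniqueness. Let $[0,T)$ be a bounded interval of existence. By \eqref{eig} and \eqref{UF},
\begin{align*}
w_t+\tan\alpha\,w_y&=\omega_y^\eps-\omega_t^\eps\tan\alpha+\eps w_{yy}-\eps D^2w(U_y,U_y),\\
z_t+\tan\beta\,z_y&=\omega_y^\eps-\omega_t^\eps\tan\beta+\eps z_{yy}-\eps D^2z(U_y,U_y).
\end{align*}
Let $R_\delta(t)=R(t)+\delta(1+t)$, with $\delta>0$ so small that $R_\delta(T)<R$. Suppose there is a first time at which $|\sigma|+|K-K_*|=R_\delta$ at some point. By symmetry we may assume that $w=K_*+R_\delta$ or $z=R_\delta-K_*$ there.

In the first case $K\ge K_*$, $w_y=0$, $w_{yy}\le0$ and $w_t\ge\mathrm dR_\delta/\mathrm dt$. The vector $U_y$ is parallel to $U_z$, so $D^2w(U_y,U_y)\ge0$ by \eqref{qc} and (H2). Also $\sigma\ge0$, so $0\le\tan\alpha\le\Lambda$. The equation gives $w_t\le\mathrm dR(t)/\mathrm dt$, a contradiction.

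In the second case $K\le K_*$ and $z_y=0$, so $D^2z(U_y,U_y)\ge0$. If $R_0<K_*$, the bound $|\tan\beta|\le\Lambda$ gives the same contradiction. If $R_0\ge K_*$, then \eqref{der} and (H2) give $A'\le1$ on $(0,K_*]$, so $A\le K$ there. Hence $\sigma=R_\delta-K_*+K\ge A$ and $0\le\tan\beta\le\Lambda$, which again gives a contradiction. Letting $\delta\to0$ proves the invariance.

It remains to keep away from the vacuum. The function $m>0$ solves the linear equation
$$
m_t+(m\tan\sigma)_y+(\omega_t^\eps+\omega_y^\eps\tan\sigma)m=\eps m_{yy},
$$
whose coefficients are bounded on $[0,T)$. The integral of $m$ over a period is therefore bounded below by a positive constant. By the parabolic Harnack inequality \cite{AS}, so is $m$ on $[T/2,T)$, with a constant depending on $\eps$. The solution can thus be continued beyond $T$.
\end{proof}

\subsection{Entropy dissipation}
We use Murat's lemma \cite{Mu} in the following form. Suppose that a sequence is bounded in $W^{-1,\infty}_{\rm loc}$, and is the sum of a sequence precompact in $H^{-1}_{\rm loc}$ and a locally bounded sequence of measures. Then it is precompact in $H^{-1}_{\rm loc}$.

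\begin{lem}\label{diss}
Let $\J$ be a regular entropy and let $\eps\to0$ along a sequence. Then $\Div\J(U^\eps)$ is precompact in $H^{-1}_{\rm loc}(\{t>0\})$, and $\eps\,\eta(U^\eps)_y\to0$ in $L^2_{\rm loc}(\{t\ge0\})$.
\end{lem}
\begin{proof}
From \eqref{visc},
\begin{equation}\label{bal}
\eta_t+\zeta_y=\eps\eta_{yy}-\eps D^2\eta(U_y,U_y)-\nabla\eta\cdot(\omega_t^\eps U+\omega_y^\eps F).
\end{equation}
The last term is locally bounded, uniformly in $\eps$. Integrating \eqref{bal} for $\J_0$ and using \eqref{J0}, we get
$$
\eps\int_0^T\!\!\int_0^2(w_y^2+z_y^2)\dd y\dd t\le C(T).
$$
For a regular entropy, $|\eta_y|\le C(|w_y|+|z_y|)$, and $|D^2\eta(U_y,U_y)|\le C(w_y^2+z_y^2)$ by \eqref{hess}. Both claims follow.
\end{proof}

\section{Reduction of Young measures}

\subsection{The sonic turning point}
For a generator $(H,Q)$ we set
$$
X=\Gamma^{1/2}H+\Gamma^{-1/2}Q,\qquad Y=\Gamma^{1/2}H-\Gamma^{-1/2}Q,\qquad g=\frac{\Gamma'}{4\Gamma}.
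$$
In the variables $(w,z)$, system \eqref{gen} becomes
\begin{equation}\label{dirac}
X_z=-gY,\qquad Y_w=gX.
\end{equation}
Let $X_n,Y_n$ correspond to $\J_n^w$. By Lemma \ref{lax}, on compact subsets of $\{0<K\le K_1\}$ we have, for large $n$,
\begin{equation}\label{Xn}
|Y_n|\le X_n=e^{nw+o(n)}.
\end{equation}

The function $g$ has the sign of $\G$. If $\G$ had one sign, so would $Y_n$, and the next proposition would be elementary. It says that cancellation between the convex and the nonconvex states can never be complete.

\begin{prop}\label{turn}
Let $\mm\ne0$ be a finite nonnegative measure on $\mathbb R$ whose support has minimum $z_0$ and maximum $z_1$. Let $z_1<w_0\le z_0+2K_1$. Then there is no $w'<w_0$ such that
\begin{equation}\label{small}
\int Y_n(w_0,z)\dd\mm(z)=O(e^{nw'})\qquad\text{as }n\to\infty.
\end{equation}
\end{prop}
\begin{proof}
Suppose that \eqref{small} holds. We divide the argument into four steps.

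\medskip\noindent{\it Step 1. Transport of the measure.}
Let $w_s=z_0+2K_s$, and write $g(w,z)$ for $g((w-z)/2)$. For $z_1<w<w_s$ define measures $\mm_w$ on $[z_0,z_1]$ by
\begin{equation}\label{trans}
\frac{\mathrm d\mm_w}{\mathrm dw}=-g(w,z)\Big(\int_{[z_0,z]}g(w,\cdot)\dd\mm_w\Big)\mathrm dz,\qquad\mm_{w_0}=\mm.
\end{equation}
This is a linear differential equation in the Banach space of complex measures on $[z_0,z_1]$, with a bounded coefficient that is analytic in $w$. Hence $\mm_w$ and
$$
\mathcal T(w)=\int g(w,z)\dd\mm_w(z)
$$
are analytic in $w$. They continue along every complex path along which $w\mapsto g(w,\cdot)\in C[z_0,z_1]$ continues.

By \eqref{dirac}, $X(w,z)=X(w,z_1)+\int_z^{z_1}gY\dd z$. Fubini's theorem then gives, for every generator,
\begin{equation}\label{cons}
\frac{\mathrm d}{\mathrm dw}\int Y(w,z)\dd\mm_w(z)=X(w,z_1)\,\mathcal T(w).
\end{equation}

\medskip\noindent{\it Step 2. The function $\mathcal T$ vanishes identically.}
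Suppose not. After increasing $w'$, we may assume that $z_1<w'<w_0$ and that the real analytic function $\mathcal T$ has no zero in $[w',w_0)$. By \eqref{cons}, \eqref{small} and \eqref{Xn},
$$
\Big|\int_{w'}^{w_0}X_n(w,z_1)\mathcal T(w)\dd w\Big|\le e^{nw'+o(n)}.
$$
The integrand has one sign. So \eqref{Xn} shows that the left side equals $e^{nw_0+o(n)}$, a contradiction.

\medskip\noindent{\it Step 3. Continuation past the sonic state.}
Let
$$
\kappa=K_s-K=\frac{w_s-w}2+\frac{z-z_0}2,\qquad L=\frac{z_1-z_0}2,\qquad\kappa_1=\frac{w_s-w_0}2+L<K_s.
$$
By (A3), $\cos^2A=1-c^2/q^2$ has a simple zero at $\rho_s$. Therefore $\xi=\kappa^{2/3}$ is an analytic function of $\rho$ near $(0,\rho_s]$, with negative derivative. Its inverse is holomorphic in a thin open rectangle $\mathcal N\supset[0,\kappa_1^{2/3}]$, symmetric about the real axis. For $\mathcal N$ small, the coefficients of \eqref{chap} are holomorphic in $\xi\in\mathcal N$, and so are all its solutions. Also $\xi\Gamma^2$ is holomorphic and nonzero in $\mathcal N$, and positive for real $\xi$.

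Fix $0<\delta<(w_s-w_0)/2$ so small that $\kappa^{2/3}\in\mathcal N$ on
$$
\mathcal K=\big\{\kappa\ne0:\ 0\le\arg\kappa\le\tfrac32\pi,\ \operatorname{dist}(\kappa,[0,\kappa_1])\le\delta\big\}.
$$
The functions $\Gamma^{1/2}$ and $g$ continue from the positive real axis to $\mathcal K$.

Move $w$ along the real axis from $w_0$ to $w_s-2\delta$, and then along the arc $w=w_s-2\delta e^{i\vartheta}$, $0\le\vartheta\le3\pi/4$. On this arc $\kappa$ ranges over $\delta e^{i\vartheta}+[0,L]\subset\mathcal K$. The path ends at
$$
w_1=w_s-2P,\qquad P=\delta e^{3\pi i/4},\qquad\operatorname{Re}w_1=w_s+\sqrt2\,\delta.
$$
The identities \eqref{cons} and $\mathcal T=0$ persist along the path. Thus, for every complex solution $\mathbf S=(\phi,\psi)$ of \eqref{chap} and the function $Y$ of the generator $e^{k\sigma}\mathbf S$,
\begin{equation}\label{ell}
\ell(\mathbf S):=\int Y(w_0,z)\dd\mm(z)=\int Y(w_1,z)\dd\mm_{w_1}(z).
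\end{equation}
The measure $\mm_{w_1}$ is finite and does not depend on $k$.

\medskip\noindent{\it Step 4. Three solutions of Chaplygin's system.}
Take $k=-n$ and write $(X,Y)=e^{-n\sigma}(\mathsf X,\mathsf Y)(\kappa)$. Then
$$
\frac{\mathrm d\mathsf X}{\mathrm d\kappa}=n\mathsf X-2g\mathsf Y,\qquad\frac{\mathrm d\mathsf Y}{\mathrm d\kappa}=-n\mathsf Y-2g\mathsf X.
$$
We need the Liouville--Green estimate (cf.\ \cite{Ol}). Consider a fixed segment in $\mathcal K$ along which $\operatorname{Re}\kappa$ strictly increases. If $(\mathsf X,\mathsf Y)=e^{n\kappa}(1,0)$ at its first point, then on the whole segment
\begin{equation}\label{LG}
(\mathsf X,\mathsf Y)=e^{n\kappa}\big((1,0)+O(1/n)\big).
\end{equation}
Indeed, $(\mathsf x,\mathsf y)=e^{-n\kappa}(\mathsf X,\mathsf Y)$ satisfies
$$
\mathsf x=1-2\int^\kappa g\,\mathsf y\dd\kappa',\qquad\mathsf y=-2\int^\kappa e^{-2n(\kappa-\kappa')}g\,\mathsf x\dd\kappa'.
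$$
So $\sup|\mathsf y|\le Cn^{-1}\sup|\mathsf x|$ and $\sup|\mathsf x-1|\le C\sup|\mathsf y|$, which gives \eqref{LG}.

Let $\mathbf S_0$ be the real solution with $(\mathsf X,\mathsf Y)=e^{-n\kappa}(0,1)$ at $\kappa_1$. The same argument, with the direction and the components exchanged, gives $(\mathsf X,\mathsf Y)=e^{-n\kappa}((0,1)+O(1/n))$ on $[\delta,\kappa_1]$. Since $\sigma+\kappa=z+K_s$ and $\mm\ge0$, we obtain for large $n$
\begin{equation}\label{low}
\ell(\mathbf S_0)\ge\tfrac12\,\mm([z_0,z_0+\delta])\,e^{-n(z_0+K_s+\delta)}.
\end{equation}
Here $\mm([z_0,z_0+\delta])>0$, because $z_0\in\supp\mm$.

Let $\mathbf S_+$ be the solution with $(\mathsf X,\mathsf Y)=e^{n\kappa}(1,0)$ at $P$, and let $\mathbf S_-(\xi)=\overline{\mathbf S_+(\bar\xi)}$. Estimate \eqref{LG} holds for $\mathbf S_+$ on the three segments from $P$ to $P+L$, to $\delta$, and to $\delta e^{3\pi i/2}$. On the first of them we use $\sigma-\kappa=w_1-K_s$ and \eqref{ell}. This gives
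\begin{equation}\label{up}
|\ell(\mathbf S_-)|=|\ell(\mathbf S_+)|\le Ce^{-n(\operatorname{Re}w_1-K_s)}=Ce^{-n(z_0+K_s+\sqrt2\,\delta)}.
\end{equation}

The Wronskian $W=\phi\tilde\psi-\psi\tilde\phi$ of two solutions of \eqref{chap} is constant. Recall that
$$
\phi=\tfrac12\Gamma^{-1/2}(\mathsf X+\mathsf Y),\qquad\psi=\tfrac12\Gamma^{1/2}(\mathsf X-\mathsf Y).
$$
Evaluation at $\kappa=\delta$ gives $W(\mathbf S_0,\mathbf S_\pm)=O(1)$. The point $\kappa=\delta e^{3\pi i/2}$ corresponds to a real $\xi<0$, that is, to a subsonic density. There $\Gamma$ is purely imaginary and $|e^{n\kappa}|=1$. Hence
$$
|W(\mathbf S_+,\mathbf S_-)|=2|\operatorname{Im}(\phi_+\overline{\psi_+})|=\tfrac12+O(1/n).
$$
By Cramer's rule, $\mathbf S_0$ is a linear combination of $\mathbf S_+$ and $\mathbf S_-$ with coefficients bounded independently of $n$. So $\ell(\mathbf S_0)$ also obeys the bound \eqref{up}. This contradicts \eqref{low} for large $n$.
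\end{proof}

\subsection{The commutation relation}
\begin{prop}\label{red}
Let $\nu$ be a probability measure on $\D_R$, and write $\langle\cdot\rangle$ for integration against $\nu$. Suppose that
\begin{equation}\label{tar}
\langle\eta\tilde\zeta-\zeta\tilde\eta\rangle=\langle\eta\rangle\langle\tilde\zeta\rangle-\langle\zeta\rangle\langle\tilde\eta\rangle\qquad\text{for all }(\eta,\zeta),(\tilde\eta,\tilde\zeta)\in\mathcal E.
\end{equation}
Then $\nu$ is a Dirac mass.
\end{prop}
\begin{proof}
Let $w_\pm$ and $z_\pm$ be the maxima and minima of $w$ and $z$ on $\supp\nu$. The first step is DiPerna's \cite{Di}.

\medskip\noindent{\it Step 1. Limit measures.}
By Lemma \ref{lax}, $\langle\eta_n^\Psi\rangle=e^{n\max\Psi+o(n)}$, where maxima are taken over $\supp\nu$. Along a common subsequence, the probability measures $\eta_n^\Psi\nu/\langle\eta_n^\Psi\rangle$ converge weakly. The limit $\mu_\Psi$ is supported in $\supp\nu\cap\{\Psi=\max\Psi\}$. Let $s_\Psi=\int\lambda^\Psi\dd\mu_\Psi$.

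Apply \eqref{tar} to $\J_n^\Psi$ and a fixed $(\eta,\zeta)\in\mathcal E$, divide by $\langle\eta_n^\Psi\rangle$, and pass to the limit. This gives
\begin{equation}\label{rep}
\int(\zeta-\lambda^\Psi\eta)\dd\mu_\Psi=\langle\zeta\rangle-s_\Psi\langle\eta\rangle.
\end{equation}
Next apply \eqref{tar} to $\J_n^\Psi$ and $\J_n^{\Psi'}$, and divide by $\langle\eta_n^\Psi\rangle\langle\eta_n^{\Psi'}\rangle$. This shows that
\begin{equation}\label{speed}
\max(\Psi+\Psi')<\max\Psi+\max\Psi'\quad\Longrightarrow\quad s_\Psi=s_{\Psi'}.
\end{equation}

\medskip\noindent{\it Step 2. We have $z_+\le w_-$.}
Suppose that $w_-<z_+$. Since $z\le w$ everywhere, we then have $w_-<w_+$ and $z_-<z_+$. Apply \eqref{speed} to the pairs $(w,-w)$, $(z,-z)$ and $(z,-w)$. It follows that the four numbers $s_\Psi$ are equal.

Take $(\eta,\zeta)=\rho\bu$ in \eqref{rep}. The right side does not depend on $\Psi$. The integrand on the left is $-\rho c/\cos\alpha\le0$ for $\Psi=\pm w$, and $\rho c/\cos\beta\ge0$ for $\Psi=\pm z$. So all four integrals vanish, and $\mu_{\pm w}$ are carried by the vacuum. There $\alpha=\sigma=w$. Hence $s_w=\tan w_+\ne\tan w_-=s_{-w}$, a contradiction.

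\medskip\noindent{\it Step 3. We have $w_-=w_+$ and $z_-=z_+$.}
Suppose that $w_-<w_+$. By Step 2, $\mu_w$ is supported in a compact segment of the line $w=w_+$ on which $K>0$. By \eqref{speed}, $s_w=s_{-w}$. So \eqref{rep} gives, for all large $n$,
$$
\int(\zeta_n^w-\tan\alpha\,\eta_n^w)\dd\mu_w=\int(\zeta_n^w-\tan\alpha\,\eta_n^w)\dd\mu_{-w}=O(e^{nw_-+o(n)}).
$$
For every generator,
$$
\zeta-\tan\alpha\,\eta=\frac{q\cos A}{\cos\alpha}(Q-\Gamma H)=-\frac{q\cos A}{\cos\alpha}\,\Gamma^{1/2}Y.
$$
Therefore the nonnegative measure $\mm=(q\cos A/\cos\alpha)\Gamma^{1/2}\mu_w$, regarded as a measure in $z$, satisfies \eqref{small} with $w_0=w_+$ and any $w'\in(w_-,w_+)$. This contradicts Proposition \ref{turn}. Hence $w_-=w_+$. Reflecting $\sigma\mapsto-\sigma$ gives $z_-=z_+$.
\end{proof}

\begin{prop}\label{comp}
Let $(\sigma^j,K^j)$ be measurable maps from $\{t>0\}$ to $\D_R$. Suppose that $\Div\J(U^j)$ is precompact in $H^{-1}_{\rm loc}$ for each $\J\in\mathcal E$. Then a subsequence of $(\sigma^j,K^j)$ converges almost everywhere.
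\end{prop}
\begin{proof}
A subsequence generates a Young measure $\nu_{t,y}$ on $\D_R$. The fields $\J(U^j)$ are bounded and $\mathcal E$ is countable. So the div-curl lemma \cite{Ta} gives \eqref{tar} for almost every $(t,y)$. By Proposition \ref{red}, $\nu_{t,y}$ is a Dirac mass almost everywhere. The subsequence therefore converges in $L^1_{\rm loc}$, and a further subsequence converges almost everywhere.
\end{proof}

\section{Global flows within the duct}

\subsection{General equations of state}
The main result of the paper is the following.

\begin{thm}\label{main}
Assume {\rm(A1)--(A3)}. Let $\D_R$ be an admissible square, and let $\Lambda=\max_{\D_R}\tan(|\sigma|+A)$. Let the inflow be any measurable map with values in $\D_{R_0}$. Suppose that
$$
R_0+\int_0^\infty\Big(\max_y|\omega_y|+\Lambda\max_y\omega^\sharp\Big)\dd t<R,
$$
where $\omega^\sharp=\max\{-\omega_t,0\}$ if $R_0\ge K_*$, and $\omega^\sharp=|\omega_t|$ otherwise. Then there is an entropy solution in the whole duct with values in $\D_R$. It is the almost everywhere limit of a sequence of solutions of \eqref{visc}.
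\end{thm}
\begin{proof}
By Lemmas \ref{inv} and \ref{diss} and Proposition \ref{comp}, the solutions of \eqref{visc} converge almost everywhere along some sequence $\eps\to0$. The limit takes values in $\D_R$ and has the required symmetry.

Let $\J$ be convex and regular. Multiply \eqref{bal} by a test function $\varphi\ge0$, integrate, and drop the term containing $D^2\eta$, which has a sign. The term $\eps\eta_{yy}$ tends to zero by Lemma \ref{diss}. The data converge almost everywhere, and $\nabla\omega^\eps\to\nabla\omega$ boundedly almost everywhere on bounded sets. The functions $\J$, $\nabla\eta\cdot U$ and $\nabla\eta\cdot F$ are continuous on $\D_R$. Dominated convergence gives \eqref{ent}.
\end{proof}

In particular, every inflow with values in $\D_{R_0}$, $R_0<R$, gives a global flow in a straight channel. If $R_0\ge K_*$, the same is true in every straight divergent duct.

\subsection{Polytropic gases}
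\begin{thm}\label{poly}
Let $p=\rho^\gamma$ with $1<\gamma<3$, and let $\mathcal B>0$. Let $K_*$ correspond to the Mach number $2/\sqrt{3-\gamma}$. Then $\D_R$ is admissible for every $0<R<K_s-K_*$, so Theorem \ref{main} applies.
\end{thm}
\begin{proof}
Here $\G=(\gamma+1)/2$, and (A1)--(A3) hold. The angle $A$ increases with $K$, and $2\cos^2A=\G$ exactly at the stated Mach number. This gives (H2).

By \eqref{der}, $A+K$ is increasing, and $A-K$ is increasing for $K\ge K_*$. On the part of $\D_R$ where $K\ge K_*$,
$$
|\sigma|+A\le K_1+A-K\le A(K_1)<\pi/2.
$$
On the part where $K\le K_*$,
$$
|\sigma|+A\le R-K_*+K+A\le R+A(K_*)\le A(K_1).
$$
This gives (H1).
\end{proof}

For $\gamma=1.4$ we have $K_s-K_*\approx14.3^\circ$. As $R$ increases to this value, the squares cover the Mach numbers between $1$ and about $2.08$.

\subsection{Van der Waals gases and fast streams}
With $\tau=1/\rho$, the isentropes of a van der Waals gas are
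\begin{equation}\label{vw}
p=\frac{S_0}{(\tau-b_0)^\gamma}-\frac{a_0}{\tau^2},\qquad\tau>b_0,
\end{equation}
where $S_0,a_0,b_0>0$ and $1<\gamma<2$. We consider any isentrope on which $p_\tau<0$. For $\gamma$ near $1$ these include isentropes with an interval on which $\G<0$.

\begin{thm}\label{vdw}
Let $p$ be such an isentrope. More generally, assume {\rm(A1)}, {\rm(A2)} and
\begin{description}
\item[(A4)] $\G-2$ has exactly one zero $\rho^0$, which is simple, and both $c(\rho)$ and $\hat K(\rho)=\int_0^\rho c\dd\rho/\rho$ tend to infinity as $\rho\to\bar\rho$.
\end{description}
Let $\rho_1<\bar\rho$ and $V>0$ be arbitrary. Then the following holds whenever $q_\infty=\sqrt{2\mathcal B}$ is large enough, depending only on $p$, $\rho_1$ and $V$. For every measurable inflow with
$$
0\le\rho\le\rho_1,\qquad|v|\le V,\qquad u>0,
$$
and every duct with
$$
\omega_t\ge0,\qquad\int_0^\infty\max_y|\omega_y|\dd t\le\frac V{q_\infty},
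$$
there is a global supersonic entropy solution.
\end{thm}
\begin{proof}
We first check the assumptions for \eqref{vw}, with $\bar\rho=1/b_0$. Conditions (A1) and (A2) hold, since $\G\to(\gamma+1)/2$ at the vacuum. The limits in (A4) hold because $\gamma>1$. Moreover
$$
2-\G=\frac{\tau p_{\tau\tau}+4p_\tau}{2p_\tau}=\frac{\gamma S_0\Phi(\tau)-2a_0}{-2\tau^3p_\tau},\qquad
\Phi(\tau)=\frac{\tau^3\big((3-\gamma)\tau-4b_0\big)}{(\tau-b_0)^{\gamma+2}},
$$
and
$$
\Phi_\tau=\frac{\tau^2}{(\tau-b_0)^{\gamma+3}}\Big((2-\gamma)(3-\gamma)\tau^2-8(2-\gamma)b_0\tau+12b_0^2\Big).
$$
The quadratic has discriminant $-16(2-\gamma)(1+\gamma)b_0^2<0$. So $\Phi_\tau>0$, and $\Phi$ increases from $-\infty$ to $+\infty$. This proves (A4).

Now let $q_\infty\to\infty$. Since $c\to\infty$ at $\bar\rho$, the sonic density $\rho_s$ exists, and $\rho_s\to\bar\rho$. Thus $\G(\rho_s)>2$, which gives (A3). On every interval $[0,\rho_2]$ with $\rho_2<\bar\rho$,
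\begin{equation}\label{hyp}
q_\infty K\to\hat K,\qquad q_\infty A\to c,\qquad q/q_\infty\to1\qquad\text{uniformly}.
\end{equation}
The function $2\cos^2A-\G$ is negative on $[\rho^0,\rho_s)$. It converges to $2-\G$ uniformly on $(0,\rho^0]$, and in $C^1$ near $\rho^0$. By (A2) and (A4), it therefore has exactly one zero in $(0,\rho_s)$, and this zero tends to $\rho^0$. Let $K_*$ be the corresponding value of $K$. Then (H2) holds for every square centered at $(0,K_*)$ with $K_*+R<K_s$, and $q_\infty K_*\to\hat K(\rho^0)$.

Set
$$
\hat R_0=V+\hat K(\rho^0)+\hat K(\rho_1)+1,\qquad R_0=\frac{\hat R_0}{q_\infty},\qquad R=\frac{\hat R_0+V+1}{q_\infty}.
$$
Choose $\rho_2<\bar\rho$ with $\hat K(\rho_2)>\hat K(\rho^0)+\hat R_0+V+1$. By \eqref{hyp}, for large $q_\infty$ the inflow lies in $\D_{R_0}$, we have $R_0\ge K_*$, and $\rho<\rho_2<\rho_s$ on $\D_R$. Also $|\sigma|+A=O(1/q_\infty)$ on $\D_R$, so (H1) holds. Finally $\omega^\sharp=0$ and $R_0+V/q_\infty<R$. Theorem \ref{main} applies.
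\end{proof}

\subsection{Compactness and downstream behavior}
\begin{thm}\label{decay}
Assume {\rm(A1)--(A3)}, and let $\D_R$ be admissible.
\begin{enumerate}
\item The entropy solutions with values in $\D_R$ in a given duct, with arbitrary inflows, form a precompact set in $L^1_{\rm loc}$.
\item Let the duct be a straight channel, and let $U$ be such a solution with $\bar m=\int_0^1m_0\dd y>0$. Then
$$
\operatorname*{ess\,lim}_{t\to\infty}\int_0^1\big(|\rho u-\bar m|+|v|\big)\dd y=0.
$$
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\J\in\mathcal E$. By \eqref{hess} and \eqref{J0}, the entropies $N\J_0\pm\J$ are convex for large $N$. By \eqref{ent}, the distributions
$$
\Div(N\J_0\pm\J)-\nabla(N\eta_0\pm\eta)\cdot S
$$
are nonpositive measures in $t>0$. All the functions involved are locally bounded, uniformly over the solutions. So these measures are locally bounded, and hence so is $\Div\J$. Murat's lemma and Proposition \ref{comp} give the claim.

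(2) We use the scaling argument of Chen and Frid \cite{CFr}. For almost every $t$, the mean of $U(t,\cdot)$ over a period is $\bar U=(\bar m,0)$. So the entropy solutions $U(jt,jy)$, $j\in\mathbb N$, converge weakly to $\bar U$. By (1) they converge strongly, which means that
\begin{equation}\label{avg}
\frac1j\int_0^j\!\!\int_0^2|U-\bar U|\dd y\dd t\to0.
\end{equation}
By Lemma \ref{geom}, $\bar U$ belongs to the convex image of $\D_R$. Since $\bar m>0$, it is not a vacuum state. By \eqref{J0}, the continuous function
$$
E(U)=\eta_0(U)-\eta_0(\bar U)-\nabla\eta_0(\bar U)\cdot(U-\bar U)
$$
is positive on this image except at $\bar U$. By \eqref{ent}, $\int_0^2E(U)\dd y$ is essentially nonincreasing in $t$. By \eqref{avg}, its averages over $[0,j]$ tend to zero. So it tends to zero, and the claim follows.
\end{proof}

\section{Relation to oblique wave interactions}

Consider the problem of \cite{Lai} in a symmetric duct with flare angles $\pm\theta$ and a uniform oncoming stream of density $\rho_0$. Draw the circular arc through the two corners, centered at the point where the extended walls meet. On this arc the uniform stream has $|\sigma|\le\theta$. Suppose that $\D_R$ is admissible and
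$$
\max\{K_*,\ \theta+|K(\rho_0)-K_*|\}<R.
$$
Then Theorem \ref{main} continues the uniform stream beyond the arc to the whole duct. For a van der Waals gas this applies to every $\rho_0$ and every fixed value of the hypersonic similarity parameter $q_\infty\theta$, once $q_\infty$ is large. No condition on the types or the strengths of the corner waves is needed. The uniform state on the arc may be replaced by any measurable data of the same size.

The present results do not replace the detailed descriptions in \cite{Lai}. Our solutions are bounded and measurable. We do not prove that they are unique or piecewise smooth. Their admissibility is expressed by \eqref{ent} and by their origin as viscous limits, and we have not checked Liu's condition on individual shocks. Analyticity of $p$ is used in Proposition \ref{turn}. Finally, the inflow must lie in an admissible square. For a polytropic gas such as air, this leaves out high Mach numbers.

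\end{document}
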